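\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, tikz}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}

\title{A short proof of the 3-colorability of triangle-free and fork-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The fork, or trident, is the tree that results from subdividing two of the four edges of $K_{1,4}$. Randerath conjectured in 1998 that three colors suffice for every triangle-free graph with no induced fork. Schroeder, Wang, and Yu proved this by a long case analysis around a $5$-cycle, building on a theorem of Fan, Xu, Ye, and Yu for graphs without $5$-cycles. In this paper, we give a short proof that needs no computer and quotes only Brooks' theorem. We show that in a smallest counterexample, every odd hole disjoint from a maximum independent set consists of vertices of degree $3$, and we deduce that the counterexample is cubic.
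\end{abstract}

\section{Introduction}

All graphs in this paper are finite and simple. We write $\chi(G)$, $\omega(G)$, and $\alpha(G)$ for the chromatic number, the clique number, and the independence number of a graph $G$. For a set $\mathcal H$ of graphs, $G$ is \emph{$\mathcal H$-free} if no member of $\mathcal H$ occurs in $G$ as an induced subgraph. Excluding triangles does not bound the chromatic number \cite{Mycielski}. A conjecture of Gy\'arf\'as \cite{Gyarfas} and Sumner \cite{Sumner} predicts that excluding an induced tree does bound $\chi$ in terms of $\omega$.

Randerath \cite{Randerath1998, Randerath2004} studied which pairs of excluded graphs force the \emph{Vizing bound} $\chi\le \omega+1$; see \cite{SR} for a survey. When one member of the pair is $K_3$, this asks for the trees $T$ such that all $\{K_3,T\}$-free graphs are $3$-colorable. His work left a single tree undecided. This is the \emph{fork} of Figure~\ref{fig:fork}, which arises from $K_{1,4}$ when two edges are each subdivided once. (It is also called the \emph{trident}, and is not the five-vertex tree that is often called a fork.)

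\begin{conjecture}[Randerath \cite{Randerath1998, Randerath2004}]\label{conj}
Every $\{K_3,\text{fork}\}$-free graph satisfies the Vizing bound.
\end{conjecture}

\begin{figure}[htb]
\centering
\begin{tikzpicture}[dot/.style={circle, fill=black, inner sep=1.6pt}]
\node[dot, label=above:$v$] (v) at (0,0) {};
\node[dot, label=above:$a$] (a) at (-1,0) {};
\node[dot, label=above:$a'$] (aa) at (-2,0) {};
\node[dot, label=above:$b$] (b) at (1,0) {};
\node[dot, label=above:$b'$] (bb) at (2,0) {};
\node[dot, label=left:$c$] (c) at (-0.5,-0.9) {};
\node[dot, label=right:$d$] (d) at (0.5,-0.9) {};
\draw (aa)--(a)--(v)--(b)--(bb);
\draw (c)--(v)--(d);
\end{tikzpicture}
\caption{The fork $(v,aa',bb',c,d)$}
\label{fig:fork}
\end{figure}

The case of graphs without $5$-cycles was settled in 2014.

\begin{theorem}[Fan, Xu, Ye, and Yu \cite{FXYY}]\label{thm:FXYY}
Every $\{K_3,C_5,\text{fork}\}$-free graph is $3$-colorable.
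\end{theorem}

Schroeder, Wang, and Yu then established Conjecture~\ref{conj}.

\begin{theorem}[Schroeder, Wang, and Yu \cite{SWY}]\label{thm:main}
Every $\{K_3,\text{fork}\}$-free graph is $3$-colorable.
\end{theorem}

Their proof relies on Theorem~\ref{thm:FXYY} to find a $5$-cycle in a smallest counterexample, and then analyzes the first three distance layers around a carefully chosen $5$-cycle. It exists in a computer-assisted version and in an earlier version in which the cases are checked by hand.

In this paper, we give a short proof of Theorem~\ref{thm:main}. It does not use Theorem~\ref{thm:FXYY}, so it reproves that result as well. The only theorem we quote is the following case of Brooks' theorem.

\begin{theorem}[Brooks \cite{Brooks}]\label{thm:brooks}
A graph with maximum degree at most $3$ and no $K_4$ is $3$-colorable.
\end{theorem}

Our strategy comes from work on Brooks' theorem. Catlin \cite{Catlin} showed that one color class in Brooks' theorem can be taken to be a maximum independent set. Deleting an independent set and examining the odd cycles that remain also appears in the proofs of Tverberg \cite{Tverberg} and Rabern \cite{Rabern}. The exchange in Section~\ref{sec:main}, which moves a vertex out of an odd cycle while keeping the number of such cycles minimum, is a standard device in this area; see the discussion of partitioned coloring by Cranston and Rabern \cite{CR}. Our contribution is to show that excluding the fork can replace the bound on the maximum degree in such an argument. From \cite{SWY} we keep the notation for forks and the standard observation in Lemma~\ref{lem:dom}.

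We end this section with notation. The set of neighbors of a vertex $v$ is $N(v)$, and $d(v)=|N(v)|$. We write $u\sim v$ if $u$ and $v$ are adjacent, and $u\sim R$ if $u$ has a neighbor in the set $R$. A set is \emph{anticomplete} to a subgraph if no vertex of the set has a neighbor in the subgraph. An \emph{odd hole} is an induced cycle of odd length at least $5$. Two sets are \emph{comparable} if one contains the other.

The tuple $(v,aa',bb',c,d)$ stands for the induced fork labeled as in Figure~\ref{fig:fork}. In a triangle-free graph, if $a,b,c,d$ are distinct neighbors of $v$, $a'\sim a$, and $b'\sim b$, then this tuple is an induced fork exactly when
\[
a'\nsim\{b,c,d\},\qquad b'\nsim\{a,c,d\},\qquad a'\nsim b'.
\]
In checking these conditions, we use without comment that two vertices with a common neighbor are non-adjacent.

\section{Outline of proof techniques}

Suppose that Theorem~\ref{thm:main} is false. From now on, $G$ denotes a $\{K_3,\text{fork}\}$-free graph with $\chi(G)\ge 4$ that has as few vertices as possible. In particular, $G$ is connected. We reach a contradiction in three steps.

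\begin{itemize}
\item In Section~\ref{sec:five}, we exclude one configuration around a $5$-cycle.

\item In Section~\ref{sec:holes}, we take any maximum independent set $I$ and show that every vertex on an odd hole of $G-I$ has degree $3$ in $G$. The main observation is that if a vertex has two neighbors in $I$, then the neighborhoods in $I$ of its neighbors form a chain under inclusion.

\item In Section~\ref{sec:main}, we choose $I$ so that $G-I$ has the fewest odd holes. An exchange of two vertices then shows that $G$ is cubic, and Brooks' theorem applies.
\end{itemize}

\section{Vertices with two neighbors on a $5$-cycle}\label{sec:five}

The goal of this section is Lemma~\ref{lem:five}. Apart from connectivity, the minimality of $G$ is used only through the following fact.

\begin{lemma}\label{lem:dom}
If $u$ and $v$ are distinct non-adjacent vertices of $G$, then $N(u)\setminus N(v)\ne\emptyset$.
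\end{lemma}

\begin{proof}
Otherwise, a $3$-coloring of $G-u$ extends to $G$ by giving $u$ the color of $v$.
\end{proof}

\begin{lemma}\label{lem:five}
Let $D$ be a $5$-cycle in $G$, and let $J$ be an independent set of size $\alpha(G)-2$ that is anticomplete to $D$. Then every vertex with two neighbors on $D$ has at most one neighbor in $J$.
\end{lemma}

\begin{proof}
Write $D=w_1w_2w_3w_4w_5w_1$. The cycle $D$ is induced and disjoint from $J$. Suppose for a contradiction that a vertex $a$ is adjacent to $w_2$, to $w_5$, and to distinct $y,y'\in J$. By Lemma~\ref{lem:dom}, we may choose
\[
u\in N(y)\setminus N(y'),\qquad u'\in N(y')\setminus N(y),\qquad p\in N(w_1)\setminus N(a).
\]
None of $a,u,u',p$ lies in $V(D)\cup J$. Below, ``by symmetry'' refers to the reflection of $D$ that fixes $w_1$, together with the exchange of $(u,y)$ and $(u',y')$.

\begin{claim}\label{cl:u}
We may assume that $u$ is adjacent to $w_2$ and $w_4$, and that $u'$ is adjacent to $w_5$ and $w_3$. Moreover, $u\nsim u'$.
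\end{claim}

\begin{proof}
If $u\nsim\{w_2,w_5\}$, then $(a,yu,w_2w_3,w_5,y')$ (when $u\nsim w_3$) or $(a,yu,w_5w_4,w_2,y')$ (when $u\nsim w_4$) is a fork. So $u\sim\{w_2,w_5\}$, and likewise $u'\sim\{w_2,w_5\}$. The vertices $u,u'$ are not both adjacent to $w_2$, as $(w_2,uy,u'y',w_1,w_3)$ would be a fork. By symmetry, they are not both adjacent to $w_5$. Hence, after reflecting $D$ if necessary, $u\sim w_2$ and $u'\sim w_5$.

Now $u\sim w_4$ to avoid the fork $(w_2,ay',w_3w_4,w_1,u)$, and $u'\sim w_3$ by symmetry. Finally, $u\nsim u'$ to avoid the fork $(u,w_2w_1,u'y',w_4,y)$.
\end{proof}

\begin{claim}\label{cl:p}
$p$ is adjacent to both $u$ and $u'$.
\end{claim}

\begin{proof}
Suppose $p\nsim\{u,w_3\}$. Since $u'\sim y'$, the vertex $p$ is non-adjacent to one of $y',u'$. So $(w_2,w_1p,ay',w_3,u)$ (when $p\nsim y'$) or $(w_2,w_1p,w_3u',a,u)$ (when $p\nsim u'$) is a fork. Thus $p\sim\{u,w_3\}$, and $p\sim\{u',w_4\}$ by symmetry. As $uw_4$, $w_3w_4$, and $w_3u'$ are edges and $G$ is triangle-free, the only possibility is that $p\sim u$ and $p\sim u'$.
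\end{proof}

The set $J\cup\{p,w_2,w_5\}$ has $\alpha(G)+1$ vertices, so it is not independent. Hence $p$ has a neighbor $z\in J$. By Claim~\ref{cl:p}, $z\notin\{y,y'\}$, and $(p,uy,u'y',w_1,z)$ is a fork, a contradiction.
\end{proof}

\section{Odd holes outside a maximum independent set}\label{sec:holes}
\setcounter{claim}{0}

Throughout this section, $I$ is an arbitrary maximum independent set of $G$. For $v\notin I$, let $A(v)=N(v)\cap I$. This set is nonempty, and adjacent vertices have disjoint sets. We call $v$ \emph{light} if $|A(v)|=1$ and \emph{heavy} if $|A(v)|\ge 2$. The only neighbor in $I$ of a light vertex is its \emph{mate}.

Let $C=v_0v_1\cdots v_{n-1}v_0$ be an arbitrary odd hole of $G-I$, with subscripts taken modulo $n$, and put $A_i=A(v_i)$. We will show that all vertices of $C$ are light, and then that they have degree $3$. We begin with four simple properties.

\begin{lemma}\label{lem:basic}
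The following statements hold.
\begin{enumerate}[(i)]
\itemsep0em
\item If $S$ is an independent set of $G-I$, then $\left|\bigcup_{v\in S}A(v)\right|\ge |S|$.
\item Distinct light vertices have distinct mates.
\item If $v$ is heavy and $a,b\in N(v)\setminus I$, then $A(a)$ and $A(b)$ are comparable. In particular, $v$ has at most one light neighbor.
\item If $v\in V(C)$ is light with mate $x$, and $w\in V(C)\setminus\{v\}$ is adjacent to $x$, then $|A(w)|=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then replacing $\bigcup_{v\in S}A(v)$ by $S$ enlarges $I$. Two light vertices with the same mate are non-adjacent, so (ii) follows from (i).

For (iii), take distinct $c,d\in A(v)$. If there were $a'\in A(a)\setminus A(b)$ and $b'\in A(b)\setminus A(a)$, then $(v,aa',bb',c,d)$ would be a fork. The second assertion of (iii) now follows from (ii).

For (iv), note that $w$ is heavy by (ii) and that $w\nsim v$. Since $C$ is not a $4$-cycle, $w$ has a neighbor $t$ on $C$ with $t\nsim v$. Let $s\in A(t)$. Then $s\ne x$, and so $s\nsim v$. If $A(w)\setminus\{x\}$ contained distinct vertices $c,d$, then $(w,xv,ts,c,d)$ would be a fork.
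\end{proof}

\begin{lemma}\label{lem:somelight}
Some vertex of $C$ is light.
\end{lemma}

\begin{proof}
Suppose all vertices of $C$ are heavy. By Lemma~\ref{lem:basic}(iii), $A_i$ and $A_{i+2}$ are comparable for every $i$; in particular, they intersect. As $n$ is odd, the inclusions along the cyclic sequence $A_0,A_2,A_4,\ldots,A_{2n-2}$ cannot alternate in direction. So we may label $C$ such that $A_2\subseteq A_4\subseteq A_6$. Let $x\in A_0\cap A_2$. Then $x$ is adjacent to $v_0,v_2,v_4,v_6$. If $n\le 7$, then $xv_0v_6x$ is a triangle. If $n\ge 11$, then $(x,v_0v_{-1},v_6v_7,v_2,v_4)$ is a fork. Hence $n=9$.

Let $q\in A_1\cap A_3$ and $r\in A_3\cap A_5$. Since $v_8\sim v_0$, we have $x\in A_6\setminus A_8$, and so $A_8\subseteq A_6$. Take distinct $c,d\in A_8$. They are adjacent to $v_6$ and not to $v_0$. Thus $r\sim v_0$ to avoid the fork $(v_6,xv_0,v_5r,c,d)$. The same argument, with each $v_i$ replaced by $v_{6-i}$, gives $q\sim v_6$. On the other hand, $q\nsim v_0$ because $q\sim v_1$, and $r\nsim v_6$ because $r\sim v_5$. Now $(v_3,qv_6,rv_0,v_2,v_4)$ is a fork, a contradiction.
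\end{proof}

\begin{lemma}\label{lem:alllight}
Every vertex of $C$ is light.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:somelight}, a light vertex and a heavy vertex are consecutive on $C$. The next claim applies to every such pair, with $C$ traversed in either direction.

\begin{claim}\label{cl:pattern}
If $v_0$ is light and $v_1$ is heavy, then there are distinct $x,x'\in I$ such that $A_0=\{x\}$, $A_2=\{x,x'\}$, and $A_{-1}\ne\{x'\}$. Moreover, $v_3$ is light.
\end{claim}

\begin{proof}
Let $x$ be the mate of $v_0$. Then $x\in A_2$ by Lemma~\ref{lem:basic}(iii), and so $A_2=\{x,x'\}$ for some $x'\neq x$ by Lemma~\ref{lem:basic}(iv).

Suppose $A_{-1}=\{x'\}$. Then $J=I\setminus\{x,x'\}$ is anticomplete to the $5$-cycle $v_0xv_2x'v_{-1}v_0$. The vertex $v_1$ has two neighbors on this cycle. It also has two neighbors in $J$, as it is heavy and $A_1\cap A_2=\emptyset$. This contradicts Lemma~\ref{lem:five}. So $A_{-1}\ne\{x'\}$.

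Suppose $v_3$ is heavy. Then $A_4$ is comparable with $A_2$, and Lemma~\ref{lem:basic}(iv) shows that it cannot properly contain $A_2$. So $A_4\subseteq\{x,x'\}$. By Lemma~\ref{lem:basic}(i), the set $\{v_0,v_2,v_4\}$ is not independent, which means that $n=5$ and $v_4=v_{-1}$. As $x\notin A_{-1}$, we get $A_{-1}=\{x'\}$, a contradiction.
\end{proof}

Label $C$ so that $v_0$ is light and $v_1$ is heavy. By Claim~\ref{cl:pattern}, $v_3$ is light and $v_2$ is heavy, so the claim also applies to this pair, in the reverse direction. Together, the two applications give
\begin{equation}\label{eq:pattern}
A_0=\{x\},\quad A_1=\{y,y'\},\quad A_2=\{x,x'\},\quad A_3=\{y\},\quad A_{-1}\ne\{x'\},\quad A_4\ne\{y'\}.
\end{equation}
The vertices $x,x',y,y'$ are distinct, since $v_1\sim v_2$.

\medskip
{\it Case} 1. $v_{-1}$ is light.

We have $v_{-1}\sim\{x',y,y'\}$ to avoid the fork $(v_1,v_0v_{-1},v_2x',y,y')$. The mate of $v_{-1}$ is not $x'$ by \eqref{eq:pattern}, and it is not $y$ by Lemma~\ref{lem:basic}(ii). So $A_{-1}=\{y'\}$. By Lemma~\ref{lem:basic}(i), the set $\{v_{-1},v_1,v_3\}$ is not independent. Hence $n=5$ and $A_4=A_{-1}=\{y'\}$, contradicting \eqref{eq:pattern}.

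\medskip
{\it Case} 2. $v_{-1}$ is heavy.

Claim~\ref{cl:pattern}, applied to the pair $v_0,v_{-1}$, gives $A_{-2}=\{x,z\}$ for some $z\ne x$. Since $v_3$ is light, $v_{-2}\ne v_3$, and so $n\ge 7$. Thus $\{v_{-2},v_0,v_2\}$ is independent, and $z\ne x'$ by Lemma~\ref{lem:basic}(i). Now $(v_2,xv_{-2},v_1y',v_3,x')$ (when $z\ne y'$) or $(v_1,y'v_{-2},v_2x',v_0,y)$ (when $z=y'$) is a fork, a contradiction.
\end{proof}

The main result of this section now follows quickly.

\begin{lemma}\label{lem:cubic}
Every vertex of $C$ has exactly one neighbor in $I$ and has degree $3$ in $G$. In particular, $C$ is a component of $G-I$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:alllight} and~\ref{lem:basic}(ii), each $v_i$ is light, and their mates $x_i$ are pairwise distinct. It suffices to show that $v_0$ has no neighbor $c\notin I\cup V(C)$. Suppose it has one. Then $c$ is heavy, for otherwise its mate differs from $x_1$ and $x_{-1}$, and $(v_0,v_1x_1,v_{-1}x_{-1},c,x_0)$ is a fork. So $v_0$ is the only light neighbor of $c$, by Lemma~\ref{lem:basic}(iii). In particular, $c\nsim\{v_2,v_{-2}\}$.

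Applying Lemma~\ref{lem:basic}(i) to $\{c,v_1,v_{-1}\}$, we find $z\in A(c)\setminus\{x_1,x_{-1}\}$. Since $x_2\ne x_{-2}$, we may assume, reversing $C$ if necessary, that $z\ne x_2$. Then $(v_0,cz,v_1v_2,v_{-1},x_0)$ is a fork, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every independent set $I$, the graph $G-I$ is triangle-free and not bipartite, so it contains an odd hole. Let $h\ge1$ be the smallest number of odd holes in $G-I$ over all maximum independent sets $I$, and call $I$ \emph{optimal} if it attains this number. Let $W$ be the set of vertices that lie on an odd hole of $G-I$ for at least one optimal $I$. Then $W\ne\emptyset$, and every vertex of $W$ has degree $3$ in $G$ by Lemma~\ref{lem:cubic}.

We claim that $N(v)\subseteq W$ for every $v\in W$. Let $I$ be optimal, and let $C$ be an odd hole of $G-I$ through $v$. By Lemma~\ref{lem:cubic}, $N(v)$ consists of two vertices of $C$, which are in $W$, and the mate $x$ of $v$. The set $I'=(I\setminus\{x\})\cup\{v\}$ is again a maximum independent set. An odd hole of $G-I'$ that avoids $x$ is an odd hole of $G-I$ other than $C$, so there are at most $h-1$ such holes. By the definition of $h$, some odd hole $C'$ of $G-I'$ passes through $x$. Lemma~\ref{lem:cubic}, applied to $I'$, shows that $C'$ is a component of $G-I'$, so it is the only odd hole of $G-I'$ through $x$. Hence $G-I'$ has at most $h$ odd holes. Thus $I'$ is optimal and $x\in W$, as claimed.

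Since $G$ is connected, $W=V(G)$. So $G$ is a triangle-free cubic graph, and it is $3$-colorable by Theorem~\ref{thm:brooks}. This contradiction completes the proof.
\end{proof}

\end{document}
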